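\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage[margin=29truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thms}{Theorem}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Austere leaves of hyperpolar foliations]{Focal multiplicities and austere property of lifts of hyperpolar foliations to Hilbert spaces}
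\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C40, 53C35, 53C12}

\begin{abstract}
The parallel transport map lifts the orbits of a Hermann action on a compact symmetric space to orbits of a path group in a Hilbert space. Morimoto showed that austere orbits lift to austere orbits when the group is simple, the involutions commute or the root system is reduced, and left the general case open. In this paper we prove this implication for all Hermann actions and, more generally, for all closed leaves of hyperpolar foliations on symmetric spaces of compact type. The leaves need not be homogeneous or curvature-adapted, and the invariant metric is arbitrary. The main point is that a family of parallel focal hyperplanes with unequal multiplicities determines a vector of the root lattice of the symmetric space. We also determine when the converse holds for Hermann actions, and show that the flatness of the sections cannot be dropped.
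\end{abstract}

\maketitle

\section{Introduction}

Questions about submanifolds of a symmetric space $M = G/K$ of compact type can often be transferred to a flat space of infinite dimension. The tool for this is the \emph{parallel transport map} $\Phi_K : V_\fg \to M$ of Terng and Thorbergsson \cite{TT95}, a Riemannian submersion defined on the Hilbert space $V_\fg = L^2([0,1], \fg)$. The lift $\Phi_K^{-1}(N)$ of a closed submanifold $N$ is a proper Fredholm (PF) submanifold \cite{Ter89}, so its shape operators are compact. If $N$ is an orbit of a closed subgroup $H$ of $G$, then the lift is an orbit of the path group $P(G, H \times K)$ acting by gauge transformations \cite{Ter95}.

We say that a compact self-adjoint operator has \emph{symmetric spectrum} if $\kappa$ and $-\kappa$ have the same multiplicity as eigenvalues for every $\kappa \neq 0$. A submanifold is \emph{austere} \cite{HL82} if all its shape operators have symmetric spectrum. Building on a curvature formula of Koike \cite{Koi02}, Morimoto \cite{M2} compared the conditions
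\begin{enumerate}
\item[(A)] $N$ is austere in $M$,
\item[(B)] $\Phi_K^{-1}(N)$ is austere in $V_\fg$,
\end{enumerate}
and proved that they are equivalent when $M$ is a round sphere. He then treated \emph{Hermann actions}, where $H$ and $K$ are both symmetric subgroups of $G$. Let $\tau$ and $\sigma$ be their involutions and $\Delta$ the root system of a section.

\begin{thms}[Morimoto \cite{M4}]
Let $M$ carry the metric induced by the Killing form and let $N$ be an orbit of a Hermann action. If $\Delta$ is reduced or $\sigma = \tau$, then \textup{(A)} and \textup{(B)} are equivalent. If $\sigma$ and $\tau$ commute or $G$ is simple, then \textup{(A)} implies \textup{(B)}.
\end{thms}

In the same paper he gave an orbit satisfying (B) but not (A), and left open whether (A) implies (B) for every Hermann action. Later he obtained an analogous theorem for $\sigma$-actions, under similar hypotheses \cite{M6}, and studied the converse further \cite{M5}. Austere orbits in $M$ itself have been studied by Ikawa \cite{Ika11} and Ohno \cite{Ohno21} for Hermann actions, and by Ohno and Sasaki \cite{OS25} for exceptional actions related to $G_2$.

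Our aim is to remove all these hypotheses, including the existence of a group action. A \emph{hyperpolar foliation} is a singular Riemannian foliation such that through every point there is a \emph{flat section}: a complete, flat, totally geodesic immersed submanifold, of dimension complementary to the regular leaves, which meets all leaves orthogonally. The orbits of a connected group acting hyperpolarly form such a foliation. So do the parallel and focal submanifolds of an equifocal submanifold in the sense of \cite{TT95}, which may be inhomogeneous. We will prove (Theorem \ref{thm:main}):

\begin{thmI}
Let $M = G/K$ be a symmetric space of compact type, with any invariant metric, and $N$ a closed leaf of a hyperpolar foliation of $M$. Then \textup{(A)} implies \textup{(B)}. In fact \textup{(B)} holds as soon as the shape operators of $N$ at one point have symmetric spectrum.

In particular \textup{(A)} implies \textup{(B)} for every orbit of every hyperpolar action, and hence of every Hermann action.
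\end{thmI}

The method of \cite{M4} meets two obstacles in this generality. The leaves are usually not curvature-adapted, so no formula for their principal curvatures is available. Moreover the inequality $m(\alpha) > m(2\alpha)$ between root multiplicities, on which the non-reduced case of \cite{M4} rests, has no meaning without a pair of involutions. We argue instead with the focal hyperplanes in a section. A family of parallel focal hyperplanes carries two alternating multiplicities $m \leq m'$, and the problem is to exclude $m < m'$ for an austere leaf not lying on one of them. A count of eigenvalues shows that austerity forces $m' - m \leq q$, where $q$ is the number of large eigenvalues of a Jacobi operator. On the other hand, $m < m'$ forces the suitably normalized normal vector of the family into the root lattice of $M$. Together with the classical obstructions to plane fields on spheres this gives $m' - m > q$, apart from one case which is excluded by a direct estimate.

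Concerning the converse we will prove (Theorem \ref{thm:converse}):

\begin{thmII}\
\begin{enumerate}
\item Let $N$ be as in Theorem I. Suppose that any two proportional nonzero restrictions of roots of $M$ to a section agree up to sign. Then \textup{(A)} and \textup{(B)} are equivalent.
\item Let $N$ be an orbit of an arbitrary Hermann action, the metric being induced by the Killing form. Then \textup{(A)} holds if and only if \textup{(B)} holds and $\tr A_\xi^3 = 0$ for all shape operators $A_\xi$ of $N$.
\end{enumerate}
\end{thmII}

We do not know whether (ii) extends to all hyperpolar foliations. Theorem I does not extend to polar actions with curved sections.

Section \ref{sec:prel} collects the known results that we use. Section \ref{sec:jacobi} studies Jacobi equations with periodic focal points and contains the count of eigenvalues. In Section \ref{sec:leaves} we split the Jacobi equation of a leaf and prove the lattice property, from which Section \ref{sec:mult} derives the restriction on $m' - m$. Theorems I and II are proved in Sections \ref{sec:austere} and \ref{sec:converse}. The last section gives the counterexample with curved sections.

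\section{Preliminaries}\label{sec:prel}

Let $G$ be a connected compact semisimple Lie group and $K$ a symmetric subgroup with involution $\sigma$. We fix any inner product on $\fg$ invariant under $\operatorname{Ad}(G)$ and $\sigma$, and give $M = G/K$ the induced metric. For $u \in V_\fg$ let $g_u$ solve $g_u^{-1} g_u' = u$, $g_u(0) = e$. Then $\Phi(u) = g_u(1)$ and $\Phi_K(u) = g_u(1)K$ define Riemannian submersions onto $G$ and $M$.

Let $\xi$ be a normal vector of a closed submanifold $N$ of $M$. A real number $t$ is a \emph{focal radius} along $\xi$ of multiplicity $k > 0$ if the differential of the normal exponential map at $t\xi$ has a kernel of dimension $k$. Riemannian submersions preserve focal radii and their multiplicities, and in a flat space the focal radii are the reciprocals of the principal curvatures. This gives the following (\cite[Sections 5 and 6]{TT95}, see also \cite{HLO06}).

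\begin{lem}\label{lem:lift}
The nonzero principal curvatures of $\Phi_K^{-1}(N)$ in the direction of a horizontal lift of $\xi$ are the reciprocals of the focal radii of $N$ along $\xi$, with the same multiplicities.
\end{lem}

Thus (B) says that along every normal vector of $N$ the focal radii are symmetric about $0$. Both (A) and this condition are unaffected by Riemannian coverings, so \emph{from now on $M$ is simply connected}.

Let $R$ be the curvature tensor and $R_\xi = R(\cdot, \xi)\xi$. If $\fa \subset T_xM$ is tangent to a maximal flat, then $T_xM$ is the orthogonal sum of $\fa$ and the root spaces $\fm_\gamma = \fm_{-\gamma}$, $\gamma \in \Sigma$, and
\[
R_X|_{\fm_\gamma} = \ip{\gamma}{X}^2 \operatorname{id} \qquad (X \in \fa).
\]
The restricted root system $\Sigma$ spans $\fa$ and is the orthogonal union of irreducible root systems, possibly non-reduced. Put $n_\gamma = \dim \fm_\gamma$. We need two facts from \cite[Chapter X, Table VI]{Hel78}.
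\begin{enumerate}
\item[(R1)] In a component of type $G_2$ all $n_\gamma$ are equal to $1$, or all are equal to $2$.
\item[(R2)] In a component $\{\pm e_k, \pm 2e_k, \pm e_k \pm e_l\}$ of type $BC$ we have $n_{2e_k} \in \{1,3,7\}$. If $n_{2e_k} = 1$, then $n_{e_k}$ is even. If $n_{2e_k} = 3$, then $4$ divides $n_{e_k}$ and $n_{e_k \pm e_l} = 4$. If $n_{2e_k} = 7$, then the rank is one and $n_{e_1} = 8$.
\end{enumerate}

Now fix a hyperpolar foliation of $M$ of positive codimension and a regular leaf $L$. It is a compact connected equifocal submanifold, and its normal bundle is trivialized by parallel fields. Let $\ft$ be the Euclidean space of these fields, identified with each normal space of $L$, and put $\eta_w(x) = \exp_x w(x)$ for $w \in \ft$, $x \in L$. The following facts are standard; see \cite[Theorem 1.8]{TT95} and \cite{Ale04, AT06, Lyt10}, and the summaries in \cite[Section 2]{Lyt14} and \cite[Section 2]{LR22}.
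\begin{enumerate}
\item[(F1)] The map $\eta_w$ is a submersion onto a leaf $L_w$, and every leaf is of this form. The map $w \mapsto \eta_w(x)$ is an isometric immersion of $\ft$ onto the section through $x$. Every normal vector of $L_w$ equals $\frac{d}{dt}\big|_{t=0}\eta_{w + t\xi}(x)$ for some $x \in L$ and $\xi \in \ft$.
\item[(F2)] There is a cocompact affine Weyl group acting on $\ft$ whose reflection hyperplanes, the \emph{walls}, carry positive integer multiplicities invariant under the group. The dimension of $\ker (d\eta_w)_x$ is the sum of the multiplicities of the walls containing $w$.
\item[(F3)] If $w$ lies on exactly one wall, then the components of the fibers of $\eta_w$ are diffeomorphic to spheres.
\end{enumerate}
By (F2) the walls fall into finitely many families of parallel hyperplanes. In each family they are equally spaced and their multiplicities alternate. Hence we can choose $\nu_j \in \ft$ and $0 < \theta_j < \pi/2$ such that the $j$-th family consists of the walls
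\begin{equation}\label{eq:walls}
\begin{aligned}
\ip{\nu_j}{w} &\in \theta_j + \pi\Z && \text{of multiplicity } m_j, \\
\ip{\nu_j}{w} &\in \theta_j + \tfrac{\pi}{2} + \pi\Z && \text{of multiplicity } m_j'.
\end{aligned}
\end{equation}
Changing the sign of $\nu_j$ if necessary, we assume $m_j \leq m_j'$. No two of the $\nu_j$ are proportional.

Finally we quote a topological result (\cite[\S 27]{Ste51}).
\begin{enumerate}
\item[(S)] The sphere $S^n$ has no continuous field of tangent $q$-planes if $n$ is even and $1 \leq q \leq n-1$, or if $n \equiv 1 \pmod 4$ and $2 \leq q \leq n-2$.
\end{enumerate}

\section{Jacobi equations with periodic focal points}\label{sec:jacobi}

In this section $S$ and $A$ are symmetric endomorphisms of a Euclidean space $E$, and $S \geq 0$. We put
\[
F(t) = \cos tS - \frac{\sin tS}{S}A, \qquad f(t) = \det F(t), \qquad A(t) = -F'(t)F(t)^{-1}.
\]
The functions $F(t)y$ are the solutions of $J'' + S^2J = 0$ with $J'(0) = -AJ(0)$. We recall their basic properties. For real $t$ with $f(t) \neq 0$ the operator $A(t)$ is symmetric, and
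\begin{equation}\label{eq:riccati}
A'(t) = A(t)^2 + S^2, \qquad \tr A(t) = -f'(t)/f(t).
\end{equation}
At a real zero $t_0$ of $f$ the space $V(t_0) = F'(t_0)(\ker F(t_0))$ is the orthogonal complement of the image of $F(t_0)$. Its dimension is the order of the zero, and
\begin{equation}\label{eq:residue}
A(t) = \frac{P_{V(t_0)}}{t_0 - t} + O(1) \qquad (t \to t_0),
\end{equation}
where $P_V$ denotes the orthogonal projection onto $V$. By the Morse index theorem, the number of zeros of $f$ in $(0,T)$, counted with multiplicity, is the index of the form
\begin{equation}\label{eq:index}
\int_0^T \left( |Y'|^2 - |SY|^2 \right) dt - \ip{AY(0)}{Y(0)} \qquad \text{on } \{Y \mid Y(T) = 0\}.
\end{equation}
In particular $f$ has real zeros if $S \neq 0$.

\begin{lem}\label{lem:product}
Suppose that the real zeros of $f$, counted with multiplicity, are the union of the progressions $t_k + (\pi/\omega_k)\Z$, $k = 1, \dots, n$, where $\omega_k > 0$ and repetitions are allowed. Then
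\[
f(t) = \prod_{k=1}^n \frac{\sin \omega_k(t_k - t)}{\sin \omega_k t_k}, \qquad \tr S = \sum_{k=1}^n \omega_k, \qquad A(\ker S) = \{0\}.
\]
\end{lem}

\begin{proof}
Let $F(z)y = 0$ with $z \in \mathbb{C}$ and $0 \neq y \in E \otimes \mathbb{C}$, and put $Y(r) = F(rz)y$. Integration by parts gives
\[
z^2 \int_0^1 |SY|^2 dr + z \ip{Ay}{\bar y} = \int_0^1 |Y'|^2 dr > 0.
\]
An equation $az^2 + bz = c$ with $a \geq 0$, $b \in \R$, $c > 0$ has only real roots. So all zeros of $f$ are real. As $f$ is entire of exponential type and $f(0) = 1$, Hadamard's theorem shows that $f$ is the stated product times $e^{\lambda t}$ for a constant $\lambda$. On $\R$ the function $f$ is real and of polynomial growth, whence $\lambda = 0$.

Write $A$ in blocks with respect to $E_0 = \ker S$ and $E_+ = E_0^\perp$. The operator $S - iA_{++}$ on $E_+ \otimes \mathbb{C}$ has positive definite Hermitian part. Hence it is invertible, and its inverse has the same property. Dividing the rows of $F(ir)$ belonging to $E_+$ by $\frac12 e^{rS}$ and taking a Schur complement, we find as $r \to +\infty$
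\[
f(ir) = C e^{r \tr S}\bigl(\det(1 - irB_0) + o(1)\bigr), \qquad B_0 = A_{00} + iA_{0+}(S - iA_{++})^{-1}A_{+0},
\]
with $C \neq 0$. By the product formula, $f(ir) e^{-r\sum \omega_k}$ has a finite nonzero limit. Therefore $\tr S = \sum \omega_k$ and the polynomial $\det(1 - irB_0)$ is constant, so $B_0$ is nilpotent. Now $\operatorname{Im} \tr B_0 = 0$ gives $A_{+0} = 0$. Then $B_0 = A_{00}$ is symmetric and nilpotent, hence zero.
\end{proof}

We call $(S,A)$ an \emph{alternating pair} with multiplicities $(m, m')$ if $S > 0$ and, for some $0 < \theta < \pi/2$, the real zeros of $f$ are the points of $\theta + \pi\Z$, with order $m \geq 1$, and those of $\theta + \frac{\pi}{2} + \pi\Z$, with order $m' \geq 1$. Lemma \ref{lem:product} then gives
\begin{equation}\label{eq:f}
f(t) = \frac{\sin^m(\theta - t)\cos^{m'}(\theta - t)}{\sin^m \theta \cos^{m'}\theta}, \qquad \tr S = m + m',
\end{equation}
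\begin{equation}\label{eq:trace}
\tr A(t) = m\cot(\theta - t) - m'\tan(\theta - t).
\end{equation}
Let $Q$ be the sum of the eigenspaces of $S$ with eigenvalue greater than $1$, and $q = \dim Q$. The next lemma shows that $Q$ sits at fixed angles to all the spaces $V(t_0)$. The unitary matrix $e^{itS}Ue^{itS}$ in its proof is familiar from the secular equation of a quantum graph \cite{KS99}.

\begin{lem}\label{lem:angle}
Let $(S,A)$ be an alternating pair and $t_0$ a zero of $f$. Then
\[
|P_{V(t_0)}y|^2 = \tfrac12 \ip{Sy}{y} \qquad (y \in Q).
\]
Consequently $S \leq 2$, the projection $P_Q : V(t_0) \to Q$ is onto, $q \leq \min(m,m')$, and $|P_Qv|^2 \leq \frac12 \|S\|\,|v|^2$ for $v \in V(t_0)$.
\end{lem}

\begin{proof}
Put $B(t) = S^{-1/2}A(t)S^{-1/2}$ and $B = B(0)$, and let $U$ be the unitary operator $(1 + iB)(1 - iB)^{-1}$. From $F(t) = S^{-1/2}(\cos tS - \sin tS \cdot B)S^{1/2}$ we get
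\[
B(t) = (\sin tS + \cos tS \cdot B)(\cos tS - \sin tS \cdot B)^{-1}.
\]
Hence $(1 + iB(t))(1 - iB(t))^{-1} = e^{itS}Ue^{itS}$ for real $t$ with $f(t) \neq 0$. Solving for $B(t)$ and continuing analytically, we obtain
\begin{equation}\label{eq:cayley}
B(t) - i = -2i\, e^{itS}U(1 + e^{2itS}U)^{-1}e^{itS} \qquad (\operatorname{Im} t > 0).
\end{equation}
Let $0 \neq y \in Q$ and let $s > 1$ be the least eigenvalue of $S$ on $Q$. Extend the inner product bilinearly and consider
\[
g(t) = \sin 2(\theta - t)\,\bigl(\ip{B(t)y}{y} - |y|^2\cot 2(\theta - t)\bigr).
\]
By \eqref{eq:residue} this function is entire. As $\operatorname{Im} t \to +\infty$ we have, uniformly in $\operatorname{Re} t$,
\[
\ip{B(t)y}{y} = i|y|^2 + O(e^{-2s\operatorname{Im} t}), \qquad \cot 2(\theta - t) = i + O(e^{-4\operatorname{Im} t}),
\]
by \eqref{eq:cayley}, while $\sin 2(\theta - t) = O(e^{2\operatorname{Im} t})$. So $g(t) \to 0$, and the same holds as $\operatorname{Im} t \to -\infty$ because $g$ is real on $\R$. On a horizontal strip $F$ and $F'$ are bounded, and by \eqref{eq:f} so is $1/f$ outside discs of a fixed small radius about the zeros. By the maximum principle $g$ is bounded on the whole strip. Liouville's theorem now gives $g = 0$.

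Comparing residues at $t_0$ yields $|P_{V(t_0)}S^{-1/2}y|^2 = \frac12|y|^2$, which is the formula. It shows that $S \leq 2$ and that $P_{V(t_0)} : Q \to V(t_0)$ is injective, with squared norm at most $\frac12\|S\|$. The other assertions follow by passing to the adjoint map.
\end{proof}

\begin{prop}\label{prop:count}
Let $(S,A)$ be an alternating pair with $m < m'$. Suppose that $A(t_1)$ has symmetric spectrum for some real $t_1$ with $f(t_1) \neq 0$. Then
\begin{enumerate}
\item $m' - m \leq q$,
\item it is impossible that $(m,m') = (2,3)$ and $S \leq 3/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $(S,A)$ by $(S, A(t_1))$ translates the variable $t$, and replacing $A$ by $-A$ reverses it. So we may assume that $t_1 = 0$, that the first positive zero $\theta$ of $f$ has order $m$, and that the first negative zero $-d$, where $d = \frac{\pi}{2} - \theta$, has order $m'$. Since $\tr A = 0$, equation \eqref{eq:trace} gives $\tan^2\theta = m/m'$. Put
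\[
c = \frac{1}{\theta + \pi/2} = \frac{1}{\pi - d}.
\]
On $Y(t) = (1 - t/T)y$ the form \eqref{eq:index} is at most $|y|^2/T - \ip{Ay}{y}$. Its index for $T = 1/c$ is $m$. For the pair $(S,-A)$ and $T = d$ its index is $0$. Therefore
\begin{equation}\label{eq:upper}
\text{at most $m$ eigenvalues of $A$ exceed $c$, and none is less than $-1/d$.}
\end{equation}

If $v \in V(\theta)$, then $S^{-1}\sin((\theta - t)S)v$ is one of the solutions $F(t)y$. The same holds for $S^{-1}\sin((t + d)S)v$ if $v \in V(-d)$. Evaluating at $t = 0$ we get
\begin{align}
\ip{Ay}{y} &= \ip{S\cot(\theta S)y}{y} && \text{for } y = S^{-1}\sin(\theta S)v, \ v \in V(\theta), \label{eq:plus}\\
-\ip{Ay}{y} &= \ip{S\cot(dS)y}{y} && \text{for } y = S^{-1}\sin(dS)v, \ v \in V(-d). \label{eq:minus}
\end{align}
Since $S \leq 2$ and $\theta, d < \pi/2$, both maps $v \mapsto y$ are injective, and the functions $s\cot s\theta$ and $s \cot sd$ decrease on $(0,2]$.

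By \eqref{eq:plus}, $A$ has an eigenvalue at least $2\cot 2\theta$. By symmetry and \eqref{eq:upper} we get $2\cot 2\theta \leq 1/d$. If $\theta \leq \pi/6$, this would give $2/\sqrt3 \leq 3/\pi$, which is false. Hence $\theta > \pi/6$ and
\[
\cot d = \tan\theta > \frac{1}{\sqrt3} > \frac{3}{2\pi} > c.
\]

(i) The space $V(-d) \cap Q^\perp$ has dimension at least $m' - q$. For nonzero $v$ in it, \eqref{eq:minus} gives $-\ip{Ay}{y} \geq \cot d\,|y|^2 > c|y|^2$. So at least $m' - q$ eigenvalues of $A$ are less than $-c$. Symmetry and \eqref{eq:upper} give $m' - q \leq m$.

(ii) Suppose that $(m,m') = (2,3)$ and $S \leq 3/2$. Then $\tan d = \sqrt{3/2}$, so $d < 0.9$ and
\[
c < 0.45, \qquad \cot d > 0.81, \qquad \cot\frac{3d}{2} = \frac{\cos d + \cos 2d}{\sin d + \sin 2d} = \frac{\sqrt{10} - 1}{\sqrt{15} + 2\sqrt6} > 0.24.
\]
Thus $s\cot sd - c$ exceeds $0.36$ on $(0,1]$ and exceeds $-0.09$ on $(1, 3/2]$. Let $v \in V(-d)$ be a unit vector with components $v_s$ in the eigenspaces of $S$. Lemma \ref{lem:angle} gives $\sum_{s > 1}|v_s|^2 \leq 3/4$. As $(\sin sd)/s$ is positive and decreasing on $(0,3/2]$, equation \eqref{eq:minus} yields
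\begin{align*}
-\ip{Ay}{y} - c|y|^2 &= \sum_s \frac{\sin^2 sd}{s^2}\,(s\cot sd - c)\,|v_s|^2 \\
&\geq \sin^2 d\,\Bigl(0.36 \cdot \frac14 - 0.09 \cdot \frac34\Bigr) > 0.
\end{align*}
So three eigenvalues of $A$ are less than $-c$, whereas at most two exceed $c$. This contradicts symmetry.
\end{proof}

\section{Submanifold geometry of leaves of hyperpolar foliations}\label{sec:leaves}

We return to the regular leaf $L$, with shape operators $A_\xi$. Fix $x \in L$ and a space $\fa \subset T_xM$ tangent to a maximal flat and containing $\ft$. Along $X \mapsto \exp_x X$, $X \in \fa$, parallel translation does not depend on the path in $\fa$. We use it to identify all tangent spaces there with $T_xM$.

For $y \in T_xL$ put $J_y(w) = (d\eta_w)_x y$. For each $x' \in L$ the map $w \mapsto \eta_w(x')$ sends lines to geodesics. So $J_y$ is a Jacobi field along \emph{every} line of $\ft$, and
\begin{equation}\label{eq:J}
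J_y(w) = \cos\sqrt{R_w}\; y - \frac{\sin\sqrt{R_w}}{\sqrt{R_w}}A_w y.
\end{equation}

\begin{lem}\label{lem:lines}
Let $\mathfrak{b}$ be a subspace of $\fa$ and $J : \mathfrak{b} \to T_xM$ a smooth map with $\partial_\xi^2 J = -R_\xi J$ for all $\xi \in \mathfrak{b}$. If $\gamma \in \Sigma$ is not orthogonal to $\mathfrak{b}$, then the $\fm_\gamma$-component of $J$ has the form
\[
J_\gamma(X) = \cos\ip{\gamma}{X}\,u + \sin\ip{\gamma}{X}\,u' \qquad (u, u' \in \fm_\gamma).
\]
\end{lem}

\begin{proof}
Polarization gives $\partial_\xi\partial_\zeta J_\gamma = -\ip{\gamma}{\xi}\ip{\gamma}{\zeta}J_\gamma$. If $\ip{\gamma}{\zeta} = 0$ and $\ip{\gamma}{\xi} \neq 0$, then $0 = \partial_\xi^2\partial_\zeta J_\gamma = -\ip{\gamma}{\xi}^2\partial_\zeta J_\gamma$. So $J_\gamma$ is a function of $\ip{\gamma}{X}$ alone, and the claim follows.
\end{proof}

Let $\gamma_\ft$ be the orthogonal projection of $\gamma \in \Sigma$ to $\ft$, and set
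\[
\Sigma_j = \{\gamma \in \Sigma \mid \gamma_\ft \in \R_{>0}\,\nu_j\}, \qquad E_j = \bigoplus_{\gamma \in \Sigma_j}\fm_\gamma, \qquad D = \bigcap_{\xi \in \ft}\ker R_\xi|_{T_xL}.
\]
Let $S_j$ be the positive endomorphism of $E_j$ which equals $\ip{\gamma}{\nu_j}/|\nu_j|^2$ on $\fm_\gamma$. Then $R_\xi = \ip{\nu_j}{\xi}^2S_j^2$ on $E_j$ for $\xi \in \ft$. The objects $D$, $E_j$ and $S_j$ are determined by $R$ and $\ft$, so they do not depend on $\fa$.

\begin{prop}\label{prop:split}
We have $T_xL = D \oplus \bigoplus_j E_j$. For all $\xi \in \ft$ the operator $A_\xi$ vanishes on $D$, preserves $E_j$, and equals $\ip{\nu_j}{\xi}A_j$ on $E_j$, where $A_j$ is independent of $\xi$. The pair $(S_j, A_j)$ is alternating with data $\theta_j$, $m_j$, $m_j'$. If $F_j$ is its matrix solution, then
\begin{equation}\label{eq:deta}
(d\eta_w)_x = \operatorname{id}_D \oplus \bigoplus_j F_j(\ip{\nu_j}{w}).
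\end{equation}
\end{prop}

\begin{proof}
For generic $\xi \in \ft$ the kernel of $R_\xi$ on $T_xL$ is $D$, and $\ip{\nu_j}{\xi} \neq 0$ for all $j$. By \eqref{eq:J} the pair $(\sqrt{R_\xi}, A_\xi)$ on $T_xL$ has matrix solution $(d\eta_{t\xi})_x$. By (F2) and \eqref{eq:walls} it satisfies the hypothesis of Lemma \ref{lem:product}. Hence $A_\xi D = \{0\}$, and by linearity this holds for all $\xi$.

For a line $\ell \subset \ft$ let $E_\ell$ be the sum of the $\fm_\gamma$ with $0 \neq \gamma_\ft \in \ell$. Then $T_xL$ is the orthogonal sum of $D$ and the $E_\ell$. Let $\zeta \in \ft$ be orthogonal to $\ell$. Since $\partial_\zeta J_y(0) = -A_\zeta y$, Lemma \ref{lem:lines} gives $P_{E_\ell}A_\zeta = 0$, and by symmetry $A_\zeta P_{E_\ell} = 0$. For $\ell' \neq \ell$ the operator $P_{E_{\ell'}}A_\zeta P_{E_\ell}$ therefore vanishes for $\zeta$ in $\ell^\perp + \ell'^\perp = \ft$. So $E_\ell$ is invariant under all $A_\xi$. On $E_\ell$ both $A_\xi$ and $R_\xi$ depend only on the projection of $\xi$ to $\ell$.

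By \eqref{eq:J}, $\det(d\eta_w)_x$ is thus a product of one factor for each nonzero $E_\ell$, and this factor depends only on the projection of $w$ to $\ell$. Each factor has real zeros, by the remark following \eqref{eq:index}. Comparing with (F2), we see that the lines with $E_\ell \neq \{0\}$ are exactly the $\R\nu_j$. Evaluating at points which lie on a single wall shows that the zeros and their orders are given by \eqref{eq:walls}.
\end{proof}

An analogue of the identity $A_\xi D = \{0\}$ for polar foliations with spherical sections was proved by Liu and Radeschi \cite[Section 4]{LR22}. By \eqref{eq:f} the function $f_j = \det F_j$ does not depend on $x$. We now extend it from the section to the maximal flat.

\begin{prop}\label{prop:lattice}
The eigenvalues of $S_j$ are constant on $L$, and its eigenspaces form smooth subbundles of $TL$. At every point of $L$ and for every choice of $\fa$:
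\begin{enumerate}
\item $\sum_{\gamma \in \Sigma_j} n_\gamma\gamma = (m_j + m_j')\,\nu_j$,
\item if $m_j \neq m_j'$, then $\nu_j$ belongs to the root lattice $\Z\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $\dim D$ is upper semicontinuous, so it is locally constant on an open dense set $O \subset L$. On $O$ the distribution $D$ is smooth. Along a curve in $O$ tangent to $D$ every $\xi \in \ft$ is parallel in $M$, because $A_\xi D = \{0\}$. Since $\nabla R = 0$, the spaces $D$ and $E_j$ and the operators $S_j$ are parallel in $M$ along the curve as well. In particular $D$ is integrable on $O$, with leaves totally geodesic in $M$.

We first prove (i) and (ii) for $x \in O$, omitting the index $j$ from $E_j, S_j, A_j, f_j, \nu_j$. For $X \in \fa$ let $T_X$ be the endomorphism of $E$ equal to $\ip{\gamma}{X}$ on $\fm_\gamma$, $\gamma \in \Sigma_j$, and put
\[
\widetilde F(X) = \cos T_X - \sin T_X \cdot S^{-1}A.
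\]
For $w \in \ft$ this is $F_j(\ip{\nu}{w})$. Let $Z \in \fa$ be nonzero and orthogonal to $\ft$. Then $Z \in D$, and we extend it to a local section of $D$. For $x'$ near $x$ and small $r$ the point $\exp_{x'}rZ(x')$ lies in $O$. Since $Z(x')$ and $\ft$ span a space tangent to a flat,
\begin{equation}\label{eq:flat}
\exp_{x'}\bigl(rZ(x') + w(x')\bigr) = \eta_w\bigl(\exp_{x'}rZ(x')\bigr) \qquad (w \in \ft).
\end{equation}
Differentiate with respect to $x'$ at $x$ in a direction $y \in E$. The left side gives a field on $\R Z \oplus \ft$ which is a Jacobi field along every line and restricts to $J_y$ on $\ft$. By Lemma \ref{lem:lines} its $E$-component is $\widetilde F(rZ + w)y$. To the right side apply \eqref{eq:deta} at the point $x_r = \exp_x rZ$. We obtain
\[
\widetilde F(rZ + w) = F_j^{x_r}(\ip{\nu}{w})\,\widetilde F(rZ),
\]
where $F_j^{x_r}$ is the matrix solution at $x_r$. Its determinant is again $f$, so
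\begin{equation}\label{eq:det}
\det\widetilde F(rZ + w) = f(\ip{\nu}{w})\det\widetilde F(rZ).
\end{equation}
By analyticity this holds for all $r$ and for complex $w$.

Take $w = t\nu/|\nu|^2$, so that $T_w = tS$. As $\operatorname{Im} t \to +\infty$,
\[
\widetilde F(rZ + w) = \tfrac12 e^{-irT_Z}e^{-itS}\bigl(1 - iS^{-1}A + o(1)\bigr),
\]
and $1 - iS^{-1}A$ is invertible. Put $\rho = \sum_{\gamma \in \Sigma_j}n_\gamma\gamma$, so that $\tr T_Z = \ip{\rho}{Z}$. Dividing \eqref{eq:det} by its special case $r = 0$ and passing to the limit gives $\det\widetilde F(rZ) = e^{-ir\ip{\rho}{Z}}$. The left side is real for all real $r$, hence $\ip{\rho}{Z} = 0$. Therefore $\rho = \rho_\ft = (\tr S)\nu$, and (i) follows from \eqref{eq:f}. Moreover \eqref{eq:det} becomes
\[
\det\widetilde F(X) = f(\ip{\nu}{X}) \qquad (X \in \fa).
\]

Let $\lambda \in \fa$ satisfy $\ip{\gamma}{\lambda} \in \pi\Z$ for all $\gamma \in \Sigma$. Replacing $X$ by $X + \lambda$ only changes the signs of some rows of $\widetilde F(X)$. Hence $f(t + \ip{\nu}{\lambda}) = \pm f(t)$. If $m_j \neq m_j'$, the orders of the zeros of $f$ force $\ip{\nu}{\lambda} \in \pi\Z$. Duality of lattices gives (ii).

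It remains to prove the first assertion, which also shows that $O = L$. By (i), for $x \in O$ the numbers $\ip{\gamma}{\nu_j}$ lie in a finite set determined by $\Sigma$, the $n_\gamma$ and the $m_j + m_j'$. So the polynomial $(z, \xi) \mapsto \det(z - R_\xi)$ on $\R \times \ft$ takes only finitely many values as $x$ runs through $O$. It is continuous in $x$, the set $O$ is dense and $L$ is connected. Hence it is independent of $x \in L$. For generic $\xi$ the eigenspaces of $R_\xi$ on $TL$ are $D$ and the eigenspaces of the $S_j$, and the assertion follows.
\end{proof}

\section{Focal multiplicities and restricted roots}\label{sec:mult}

We fix one family of walls and write $\nu, m, m', S, F$ for $\nu_j, m_j, m_j', S_j, F_j$. The space $Q$ of Section \ref{sec:jacobi} is the sum of the $\fm_\gamma$ with $\gamma \in \Sigma_j$ and $\ip{\gamma}{\nu} > |\nu|^2$. By Proposition \ref{prop:lattice} it is a smooth subbundle of $TL$, of rank $q$. The following result takes the place of the inequality $m(\alpha) > m(2\alpha)$ of \cite{M4}.

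\begin{prop}\label{prop:gap}
Suppose that $m < m'$. Then either $m' - m > q$, or $(m,m') = (2,3)$ and $S \leq 3/2$.
\end{prop}

\begin{proof}
We may assume $q > 0$. By Lemma \ref{lem:angle} we have $1 \leq q \leq m < m'$.

Choose $w$ on a wall of the family of multiplicity $m'$ and on no other wall, and put $t_0 = \ip{\nu}{w}$. By (F3) and \eqref{eq:deta}, $L$ contains a sphere $S^{m'}$ with tangent spaces $\ker F(t_0)$. By Lemma \ref{lem:angle} the bundle map $P_QF'(t_0)$ sends its tangent bundle onto the restriction of $Q$. The orthogonal complement of the kernel is a field of $q$-planes on $S^{m'}$. By (S),
\begin{equation}\label{eq:odd}
m' \text{ is odd}, \qquad (m', q) \neq (13, 7).
\end{equation}

Take $\gamma \in \Sigma_j$ with $\ip{\gamma}{\nu} > |\nu|^2$. Let $\Sigma'$ be the irreducible component of $\Sigma$ containing $\gamma$, and $\nu'$ the projection of $\nu$ to its span. Then $0 \neq \nu' \in \Z\Sigma'$ by Proposition \ref{prop:lattice}(ii), so $2\ip{\gamma}{\nu'}/|\gamma|^2$ is a positive integer. From $|\nu'|^2 < \ip{\gamma}{\nu'}$ we get $|\nu'| < |\gamma|$, and hence $\ip{\gamma}{\nu'} < |\gamma|^2$. So this integer is $1$, and
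\begin{equation}\label{eq:short}
|\nu'|^2 \leq |\nu|^2 < \ip{\gamma}{\nu'} = \tfrac12|\gamma|^2.
\end{equation}
The shortest nonzero vectors in the lattice of an irreducible root system are its shortest roots. So $\Sigma'$ has two roots whose squared lengths have ratio greater than $2$, and it is of type $BC$ or $G_2$. In type $BC$ the lattice is $\bigoplus_k\Z e_k$, and \eqref{eq:short} gives $\nu' = e_1$, $\gamma = 2e_1$ after a signed permutation of the $e_k$. In type $G_2$ it gives that $\nu'$ is a short root and $\gamma$ is one of the two long roots making an angle $\pi/6$ with it.

In both cases $|\nu'|^2 \geq \frac14|\gamma|^2 > \frac12|\nu|^2$. This can hold for only one component, so all roots contributing to $Q$ lie in $\Sigma'$ and are among those just listed. Projecting Proposition \ref{prop:lattice}(i) to the span of $\Sigma'$ gives
\begin{equation}\label{eq:sum}
\sum_{\delta \in \Sigma_j \cap \Sigma'} n_\delta\delta = (m + m')\,\nu'.
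\end{equation}

\emph{Type $BC$.} Here $q = n_{2e_1}$. The set $\Sigma_j \cap \Sigma'$ consists of $e_1$, $2e_1$ and some of the roots $e_1 \pm e_l$. By \eqref{eq:sum} the latter occur in pairs. If there are $k$ pairs, then
\[
m + m' = 2q + n_{e_1} + 2k\,n_{e_1 + e_2},
\]
the last term being absent in rank one. We use (R2) and \eqref{eq:odd}. If $q = 1$, then $m + m'$ is even, so $m' - m \geq 2$. If $q = 3$ or $7$, then $m + m' \equiv 2 \pmod 4$. As $m'$ is odd, $m' - m = 2m' - (m + m')$ is then divisible by $4$, which settles $q = 3$. If $q = 7$, then $m + m' = 22$ and $m' \neq 13$, so $m' - m \geq 8$. In each case $m' - m > q$.

\emph{Type $G_2$.} Since $\gamma$ is not proportional to $\nu'$, equation \eqref{eq:sum} shows that $\Sigma_j \cap \Sigma'$ contains two independent roots. So the projection to $\ft$ maps the whole span of $\Sigma'$ into $\R\nu$. Hence $\Sigma_j \cap \Sigma'$ consists of all five roots $\delta \in \Sigma'$ with $\ip{\delta}{\nu'} > 0$, whose sum is $5\nu'$. With the common multiplicity $n \in \{1,2\}$ of (R1) we get $q = 2n$ and $m + m' = 5n$. For $n = 2$ the inequalities $q \leq m < m'$ give $(m,m') = (4,6)$, contrary to \eqref{eq:odd}. For $n = 1$ they give $(m,m') = (2,3)$, and the largest eigenvalue of $S$ is $\ip{\gamma}{\nu}/|\nu|^2 = \frac32|\nu'|^2/|\nu|^2 \leq \frac32$.
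\end{proof}

\section{The austere property}\label{sec:austere}

The following theorem is Theorem I of the Introduction.

\begin{thm}\label{thm:main}
Let $N$ be a leaf of a hyperpolar foliation of $M$. If all shape operators of $N$ at some point have symmetric spectrum, then $\Phi_K^{-1}(N)$ is austere.
\end{thm}

We first express (B) in terms of the walls. For Hermann actions the formula \eqref{eq:pc} below is equivalent to the principal curvature formula of \cite{M4}. Write $N = L_w$ and $w_j = \ip{\nu_j}{w}$.

\begin{lem}\label{lem:B}
The following conditions are equivalent:
\begin{enumerate}
\item $\Phi_K^{-1}(L_w)$ is austere,
\item for each $j$ the zeros of $f_j$, with their orders, are symmetric about $w_j$,
\item for each $j$, either $w$ lies on a wall of the $j$-th family, or $m_j = m_j'$ and $w$ lies midway between two consecutive walls of that family.
\end{enumerate}
\end{lem}

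\begin{proof}
The equivalence of (ii) and (iii) is clear from \eqref{eq:walls}. Let $x \in L$ and let $\xi \in \ft$ satisfy $\ip{\nu_j}{\xi} \neq 0$ for all $j$. Along the geodesic $t \mapsto \eta_{w + t\xi}(x)$ consider the fields $J_y(w + t\xi) + t\zeta$, where $y \in T_xL$ and $\zeta \in \ft$. They come from variations through geodesics normal to $L_w$. By \eqref{eq:deta} they form a space of dimension $\dim M$, so they are all the $L_w$-Jacobi fields. Thus the multiplicity of $t \neq 0$ as a focal radius is $\dim\ker(d\eta_{w + t\xi})_x$. By Lemma \ref{lem:lift} the nonzero principal curvatures of the lift in the corresponding direction are
\begin{equation}\label{eq:pc}
\frac{\ip{\nu_j}{\xi}}{t_0 - w_j} \qquad (f_j(t_0) = 0, \ t_0 \neq w_j),
\end{equation}
each pair $(j, t_0)$ contributing the order of the zero $t_0$ to the multiplicity.

If (ii) holds, these numbers are symmetric about $0$. The $k$-th positive and the $k$-th negative eigenvalue of a compact self-adjoint operator are continuous in the operator norm, so symmetry extends to all $\xi \in \ft$. By (F1) this proves (i). Conversely, for $\xi$ outside countably many hyperplanes, numbers \eqref{eq:pc} with different $j$ have different absolute values. So (i) implies (ii).
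\end{proof}

Next we describe the shape operators of $L_w$ itself. By (F1) and \eqref{eq:deta} its tangent space at $\eta_w(x)$ is $D \oplus \bigoplus_j F_j(w_j)E_j$. The shape operator in the direction $\xi \in \ft$ sends $J_y(w)$ to the tangential part of $-\partial_\xi J_y(w)$. It therefore has the form
\begin{equation}\label{eq:shape}
0 \oplus \bigoplus_j \ip{\nu_j}{\xi}A_j^w,
\end{equation}
where $A_j^w$ does not depend on $\xi$. If $f_j(w_j) \neq 0$, then $A_j^w$ is the operator $A_j(w_j) = -F_j'(w_j)F_j(w_j)^{-1}$ of Section \ref{sec:jacobi}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta_w(x)$ be the given point. For generic $\xi$, nonzero eigenvalues of different summands of \eqref{eq:shape} have different absolute values. So each $A_j^w$ has symmetric spectrum.

Suppose that $w$ lies on no wall of the $j$-th family. Then $A_j(w_j)$ has symmetric spectrum. If $m_j < m_j'$, Proposition \ref{prop:count} excludes both alternatives of Proposition \ref{prop:gap}. Hence $m_j = m_j'$. Now $\tr A_j(w_j) = 0$ and \eqref{eq:trace} give $w_j \in \theta_j + \frac{\pi}{4} + \frac{\pi}{2}\Z$. Thus condition (iii) of Lemma \ref{lem:B} holds.
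\end{proof}

In codimension one the proof gives a statement about $M$ alone.

\begin{cor}
Let $N$ be an austere equifocal hypersurface of a simply connected symmetric space of compact type. Then its two focal submanifolds have the same dimension and the same distance from $N$.
\end{cor}

\begin{rem}
Lemma \ref{lem:lift} holds equally for $\Phi : V_\fg \to G$. Taking $M = G$, we see that austere orbits of any hyperpolar action on $G$ have austere inverse images under $\Phi$. For $\sigma$-actions this removes the hypotheses from \cite[Theorem II (iii), (iv)]{M6}.
\end{rem}

\section{The converse}\label{sec:converse}

The following theorem is Theorem II of the Introduction. The hypothesis of its first part says exactly that each $S_j$ is a scalar.

\begin{thm}\label{thm:converse}
Suppose that $\Phi_K^{-1}(L_w)$ is austere. Then $L_w$ is austere in each of the following cases:
\begin{enumerate}
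\item every $S_j$ is a scalar operator,
\item the foliation comes from a Hermann action, the metric is induced by the Killing form, and the cube of every shape operator of $L_w$ has trace zero.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with an observation. Let $E'$ be an $A_j$-invariant eigenspace of $S_j$, with eigenvalue $s$. For an eigenvector $y \in E'$ of $A_j$, the solution $F_j(t)y$ is a constant multiple of $\sin s(t_y - t)\,y$ for some $t_y \in \R$. So $y$ contributes the progression $t_y + (\pi/s)\Z$ to the zeros of $\det F_j|_{E'}$. Unless $w_j$ belongs to this progression, it also contributes the eigenvalue $s\cot s(t_y - w_j)$ to $A_j^w$. Hence:
\begin{itemize}
\item[($*$)] if the zeros of $\det F_j|_{E'}$, with their orders, are symmetric about $w_j$, then $A_j^w$ has symmetric spectrum on $F_j(w_j)E'$.
\end{itemize}

(i) Apply ($*$) with $E' = E_j$ and use Lemma \ref{lem:B}, \eqref{eq:shape} and (F1).

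(ii) The orbits are curvature-adapted \cite{GT07}, so $A_j$ commutes with $S_j$. The nonzero $\gamma_\ft$ form the root system $\Delta$ (\cite[Lemma 4.12]{Ika11}). So either $S_j$ is a scalar, or it has exactly two eigenvalues $s$ and $2s$. The $\nu_j$ of the second kind are mutually orthogonal, since they point along the divisible roots of $\Delta$.

Let $E'$ be an eigenspace of $S_j$. The reflection in a wall of the $j$-th family is induced by an element of the acting group which preserves the section. This isometry preserves the orbits and the curvature tensor, and it reverses $\nu_j$. It therefore preserves the parallel bundle defined by $E'$ along the section. The order of vanishing of $\det F_j|_{E'}$ at a point of the section is the dimension of the intersection of this bundle with the normal space of the orbit. So these orders are symmetric about each wall of the family, and they alternate between two values $a, a' \geq 0$.

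By ($*$), $A_j^w$ has symmetric spectrum if $S_j$ is a scalar or $w$ lies on a wall of the $j$-th family. The remaining $\nu_j$ are linearly independent. Hence $\sum_j\ip{\nu_j}{\xi}^3\tr(A_j^w)^3 = 0$ for all $\xi$ implies $\tr A_j(w_j)^3 = 0$ for each remaining $j$.

For such $j$, Lemma \ref{lem:B} and \eqref{eq:trace} show that $\tr A_j(w_j + t)$ is an odd function of $t$. By \eqref{eq:riccati} its second derivative at $t = 0$ is $2\tr A_j(w_j)^3 + 2\tr(A_j(w_j)S_j^2)$. Therefore
\[
\tr A_j(w_j) = \tr(A_j(w_j)S_j^2) = 0.
\]
As $S_j$ has just two eigenvalues, $A_j(w_j)$ has trace zero on each eigenspace $E'$. Since $w$ lies midway between two walls, Lemma \ref{lem:product} shows that this trace is $\pm(a - a')$. So $a = a'$, and ($*$) applies. Thus all $A_j^w$ have symmetric spectrum, and $L_w$ is austere.
\end{proof}

The implications in the other direction in Theorem II follow from Theorem \ref{thm:main}, together with the fact that $\tr A^3 = 0$ whenever $A$ has symmetric spectrum.

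\section{A counterexample with curved sections}

We finally show that ``hyperpolar'' cannot be replaced by ``polar'' in Theorem I. The maximal torus of $SU(3)$ acts polarly on $\mathbb{C}P^2$, with section $\R P^2$. Its orbit $N$ through $[1:1:1]$ is the Clifford torus. This is a minimal surface, so both principal curvatures in any normal direction sum to zero, and (A) holds.

The Hopf fibration $S^5 \to \mathbb{C}P^2$ is a Riemannian submersion. So $N$ has the same focal radii as the torus $|z_1| = |z_2| = |z_3| = 1/\sqrt3$ in $S^5$. At the point $(1,1,1)/\sqrt3$ the principal curvatures of this torus in the normal direction $(2,-1,-1)/\sqrt6$ are
\[
-\sqrt2, \qquad \frac{1}{\sqrt2}, \qquad \frac{1}{\sqrt2}.
\]
Hence the first positive focal radius is $\arctan\sqrt2$, while the first negative one is $-\arctan(1/\sqrt2)$. By Lemma \ref{lem:lift}, (B) fails.

\begin{thebibliography}{99}

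\bibitem{Ale04} M. M. Alexandrino, \emph{Singular Riemannian foliations with sections}, Illinois J. Math. \textbf{48} (2004), 1163--1182.

\bibitem{AT06} M. M. Alexandrino, D. T\"oben, \emph{Singular Riemannian foliations on simply connected spaces}, Differential Geom. Appl. \textbf{24} (2006), 383--397.

\bibitem{GT07} O. Goertsches, G. Thorbergsson, \emph{On the geometry of the orbits of Hermann actions}, Geom. Dedicata \textbf{129} (2007), 101--118.

\bibitem{HL82} R. Harvey, H. B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{HLO06} E. Heintze, X. Liu, C. Olmos, \emph{Isoparametric submanifolds and a Chevalley-type restriction theorem}, in: Integrable systems, geometry, and topology, AMS/IP Stud. Adv. Math. \textbf{36}, 2006, 151--190.

\bibitem{Hel78} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

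\bibitem{Ika11} O. Ikawa, \emph{The geometry of symmetric triad and orbit spaces of Hermann actions}, J. Math. Soc. Japan \textbf{63} (2011), 79--136.

\bibitem{Koi02} N. Koike, \emph{On proper Fredholm submanifolds in a Hilbert space arising from submanifolds in a symmetric space}, Japan. J. Math. \textbf{28} (2002), 61--80.

\bibitem{KS99} T. Kottos, U. Smilansky, \emph{Periodic orbit theory and spectral statistics for quantum graphs}, Ann. Physics \textbf{274} (1999), 76--124.

\bibitem{LR22} X. Liu, M. Radeschi, \emph{Polar foliations on symmetric spaces and mean curvature flow}, J. Reine Angew. Math. \textbf{791} (2022); arXiv:2006.03945.

\bibitem{Lyt10} A. Lytchak, \emph{Geometric resolution of singular Riemannian foliations}, Geom. Dedicata \textbf{149} (2010), 379--395.

\bibitem{Lyt14} A. Lytchak, \emph{Polar foliations of symmetric spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1298--1315.

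\bibitem{M2} M. Morimoto, \emph{Austere and arid properties for PF submanifolds in Hilbert spaces}, Differential Geom. Appl. \textbf{69} (2020); arXiv:1912.08037.

\bibitem{M4} M. Morimoto, \emph{Curvatures and austere property of orbits of path group actions induced by Hermann actions}, arXiv:2105.12533.

\bibitem{M5} M. Morimoto, \emph{On the converse problem for austere orbits of path group actions induced by Hermann actions}, Proceedings of the 23rd International Differential Geometry Workshop on Submanifolds in Homogeneous Spaces \& Related Topics, 2021.

\bibitem{M6} M. Morimoto, \emph{Path group actions induced by sigma-actions and affine Kac-Moody symmetric spaces of group type}, arXiv:2201.01662.

\bibitem{Ohno21} S. Ohno, \emph{Geometric properties of orbits of Hermann actions}, arXiv:2101.00765.

\bibitem{OS25} S. Ohno, Y. Sasaki, \emph{On cohomogeneity one hyperpolar actions related to $G_2$}, arXiv:2504.11766.

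\bibitem{Ste51} N. Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem{Ter89} C.-L. Terng, \emph{Proper Fredholm submanifolds of Hilbert space}, J. Differential Geom. \textbf{29} (1989), 9--47.

\bibitem{Ter95} C.-L. Terng, \emph{Polar actions on Hilbert space}, J. Geom. Anal. \textbf{5} (1995), 129--150.

\bibitem{TT95} C.-L. Terng, G. Thorbergsson, \emph{Submanifold geometry in symmetric spaces}, J. Differential Geom. \textbf{42} (1995), 665--718.

\end{thebibliography}

\end{document}
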